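\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{obs}[teo]{Remark}
\newtheorem{mteo}{Theorem}
\renewcommand{\themteo}{\Alph{mteo}}
\newtheorem{mcoro}[mteo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Qt}{\widetilde{\mathcal{Q}}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\SL}{\widetilde{SL}(2,\mathbb{R})}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\dv}{div}

\title[Stable CMC surfaces beyond the critical mean curvature]{Stable constant mean curvature surfaces in homogeneous three-manifolds beyond the critical mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

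\begin{document}

\begin{abstract}
We prove that the mean curvature of a complete, non-compact, stable CMC surface in a homogeneous three-manifold is not bounded by any universal multiple of the Cheeger constant. In Euclidean and hyperbolic three-space the Cheeger constant is the sharp bound, and Meeks, Mira, P\'erez and Ros conjectured the same for every homogeneous metric on $\R^3$. We also show that the conjecture fails for an open set of full measure of left invariant metrics on $\SL$. This set contains all metrics near a given standard one, except the standard ones themselves. Our examples are properly embedded, strongly stable cylinders.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A smooth hypersurface $M$ that solves the isoperimetric problem in a Riemannian manifold $X$ has constant mean curvature (CMC) and satisfies
\begin{equation}\label{stability}
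\int_M |\nabla\psi|^2-(Ric(\nu)+|A|^2)\psi^2\ge 0
\end{equation}
for all $\psi\in C_0^\infty(M)$ with $\int_M\psi=0$. Two-sided CMC hypersurfaces with this property are called \textit{weakly stable}. They are \textit{strongly stable} if \eqref{stability} holds without the integral constraint. In either case they have \textit{finite index}, meaning that the spaces of test functions on which \eqref{stability} is negative definite have bounded dimension. Throughout, the mean curvature $H$ is the trace of $A$.

M. P. do Carmo \cite{doCarmo} asked whether complete, non-compact, stable CMC hypersurfaces of Euclidean space are minimal. In a general ambient space, the problem is to find the threshold
\[
H_*(X):=\inf\{\theta\ge0:\text{ all complete finite index CMC hypersurfaces with $|H|>\theta$ are compact}\}.
\]
I. Miranda \cite{Miranda} studied this number in dimensions at most six. He showed that it is finite when $X$ has bounded curvature, and that it is detected by strongly stable hypersurfaces when the isometry group of $X$ acts cocompactly.

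When $X$ is a homogeneous manifold diffeomorphic to $\R^3$, there is a natural candidate for $H_*(X)$: the Cheeger constant $\Ch(X)=\inf|\partial\Omega|/|\Omega|$, where $\Omega$ ranges over compact domains. W. Meeks, P. Mira, J. P\'erez and A. Ros \cite{MMPR1,MMPR2} proved that $\Ch(X)$ is the \textit{critical mean curvature} of $X$. It is the limit of the mean curvatures of large isoperimetric surfaces, and CMC spheres exist exactly for $|H|>\Ch(X)$. Moreover, $X$ is foliated by surfaces of mean curvature $\Ch(X)$. The leaves are strongly stable, so $H_*(X)\ge\Ch(X)$. They conjectured that no complete stable surface has larger mean curvature (see the open problems in \cite{MP,MPT}), that is,
\begin{equation}\label{conjecture}
H_*(X)=\Ch(X).
\end{equation}
For $\R^3$ and $\mathbb{H}^3$, this is classical \cite{Silveira,LopezRos}.

Our main result shows that \eqref{conjecture} is false, even up to a multiplicative constant. For $a,b,c>0$, let $X(a,b,c)$ be the simply connected Lie group with a left invariant orthonormal frame satisfying
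\[
[E_2,E_3]=a^{-2}E_1,\qquad [E_3,E_1]=b^{-2}E_2,\qquad [E_1,E_2]=-c^{-2}E_3 .
\]
Up to isometry, these are all the left invariant metrics on $\SL$ \cite{Milnor}. Those with $a=b$ are the standard spaces $\mathbb{E}(\kappa,\tau)$ with $\kappa<0$ and $\tau\ne0$.

\begin{mteo}\label{thmA}
Let $a\neq b$ and $N>0$. For every sufficiently large $c$, the space $X=X(a,b,c)$ contains a complete, properly embedded, strongly stable CMC cylinder with mean curvature $H\ge N\cdot\Ch(X)>0$. In particular, $H_*(X)/\Ch(X)\to+\infty$ as $c\to+\infty$.
\end{mteo}

Thus a small Cheeger constant does not force stable CMC hypersurfaces to be almost minimal, in any ambient dimension greater than two.

\begin{mcoro}\label{corB}
For every $n\ge2$ and $\ve>0$, there is a homogeneous manifold diffeomorphic to $\R^{n+1}$, with Cheeger constant less than $\ve$, that contains a complete, non-compact, properly embedded, strongly stable CMC hypersurface with $H=1$.
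\end{mcoro}

Our next result shows that the failure of \eqref{conjecture} is not confined to degenerate metrics. On $\SL$, it is generic.

\begin{mteo}\label{thmC}
There is a closed set $\Z\subset(0,\infty)^3$ of measure zero with the following properties.
\begin{enumerate}
\item If $(a,b,c)\notin\Z$ and $X=X(a,b,c)$, then for every $H$ in an open interval around $\Ch(X)$ there is a complete, properly embedded, strongly stable cylinder in $X$ with constant mean curvature $H$. In particular, $H_*(X)>\Ch(X)$.
\item In a neighborhood of the set $\{a=b\}$, the set $\Z$ coincides with $\{a=b\}$.
\end{enumerate}
\end{mteo}

\begin{mcoro}\label{corD}
Let $\kappa<0$ and $\tau\ne0$. Every left invariant metric on $\SL$ that is sufficiently close to $\mathbb{E}(\kappa,\tau)$, and is not itself standard, satisfies $H_*>\Ch$.
\end{mcoro}

We do not decide \eqref{conjecture} for the standard metrics, nor for $\mathbb{H}^2\times\R$, $Nil_3$ or $Sol_3$. By Corollary \ref{corD}, a proof for the standard metrics on $\SL$ would have to use their additional Killing field in an essential way.

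\subsection{Main ideas}

We look for surfaces invariant under a hyperbolic one-parameter group of left translations. They correspond to curves of prescribed curvature on the universal cover of the hyperboloid
\[
\frac{x_1^2}{a^2}+\frac{x_2^2}{b^2}-\frac{x_3^2}{c^2}=1,
\]
with the metric induced by Euclidean space. Our cylinders come from long closed curves that cross the waist $\{x_3=0\}$ twice. The arcs above and below the waist are stable as long as their endpoints are fixed. When $a=b$, the two crossings slide freely along the waist, and the closed curve is unstable. When $a\ne b$, each crossing feels a periodic potential and can be trapped in one of its wells.

For Theorem \ref{thmA}, we exhibit this effect in the Jacobi equation. The non-circular waist contributes a term of the stabilizing sign and of size $\sqrt c$, whereas the competing terms stay bounded.

For Theorem \ref{thmC}, we work at the critical mean curvature, where the curves are geodesics of a complete Finsler metric. A minimization argument produces stable closed curves, unless all geodesics normal to the waist minimize the distance from it forever. The metrics with the latter property form the set $\Z$. An analysis of the end of the hyperboloid shows that $\Z$ is locally defined by analytic equations. The derivative of these equations at a standard metric is an explicit integral that never vanishes.

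\subsection{Related works}

In Euclidean space, do Carmo's question has a positive answer in ambient dimension three \cite{Silveira,LopezRos}, four and five \cite{Cheng,ENR}, six \cite{CHL,Miranda} and seven \cite{Wang1}. For the properly embedded case, see \cite{Niu}. Hyperbolic spaces of higher dimension behave differently from $\mathbb{H}^3$. Z. Wang found strongly stable hypersurfaces of critical mean curvature that are not horospheres \cite{Wang2}, and he used stable tubes to rule out a threshold for the normalized mean curvature that is independent of the dimension \cite{Wang1}. See also the work of F. Gaia, R. Mazzeo and I. Miranda \cite{GMM}.

In dimension three, upper bounds for $H_*$ come from the scalar curvature \cite{NR,Rosenberg,MPR}. For instance, B. Nelli and H. Rosenberg proved $H_*(\mathbb{H}^2\times\R)\le2/\sqrt3$, while $\Ch(\mathbb{H}^2\times\R)=1$. In the spaces $\mathbb{E}(\kappa,\tau)$, J. M. Manzano, J. P\'erez and M. Rodr\'iguez \cite{MaPR} obtained the conjectured bound for parabolic surfaces (see also \cite{Manzano}). Our cylinders have linear area growth, so even the parabolic case fails for general homogeneous metrics.

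The reduction to curves is the method of W.-Y. Hsiang and H. B. Lawson \cite{HL}. The curve in Lemma \ref{cone} is a version of the critical foliation found in \cite{MMPR1}; we construct it directly because we need its analytic dependence on the metric. The proof of Theorem \ref{thmC} borrows three ideas from dynamics: the alternative between foliations and gaps in Aubry--Mather theory \cite{Bangert}, invariant manifolds at infinity \cite{McGehee,Moser}, and the Poincar\'e--Melnikov integral \cite{Melnikov}. We prove the versions that we use.

\subsection{Structure of the paper}

Section \ref{sec:reduction} reduces the problem to curves. In Section \ref{sec:cheeger} we compute the Cheeger constant and introduce the Finsler metric. Section \ref{sec:large} constructs the curves needed for Theorem \ref{thmA}. Sections \ref{sec:minimizing} and \ref{sec:exceptional}, which do not depend on Section \ref{sec:large}, contain the minimization argument and the study of $\Z$. The proofs are completed in Section \ref{sec:proofs}.

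\section{Invariant CMC surfaces and curves on a hyperboloid}\label{sec:reduction}

We identify the Lie algebra of $X=X(a,b,c)$ with Euclidean $\R^3$, so that
\[
[u,v]=L(u\times v),\qquad L=\operatorname{diag}(a^{-2},b^{-2},-c^{-2}).
\]
Let $\Q=\{p\in\R^3:\langle Lp,p\rangle=1\}$, with the induced metric. Its universal cover $\Qt$ is the $(\vp,\zeta)$-plane, where
\begin{equation}\label{coordinates}
p=\big(a\sqrt{1+\zeta^2}\cos\vp,\ b\sqrt{1+\zeta^2}\sin\vp,\ c\zeta\big).
\end{equation}
We call $\{\zeta=0\}$ the \textit{waist}, and the lines $\{\vp=j\pi\}$, $j\in\mathbb{Z}$, the \textit{symmetric meridians}. The reflections in these lines are isometries. Since $Lp$ is normal to $\Q$, the area element satisfies
\begin{equation}\label{area}
|Lp|^{-1}dA=\det(p,p_\vp,p_\zeta)\,d\vp\,d\zeta=abc\,d\vp\,d\zeta .
\end{equation}

Fix $p_0\in\Q$, and let $K$ be the Killing field of $X$ that generates the left translations by $\Gamma=\exp(\R Lp_0)$.

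\begin{lema}\label{bundle}
There is a principal $\R$-bundle $X\to\Qt$ whose fibers are the orbits of $K$, with the following properties.
\begin{enumerate}
\item Per unit time of the flow of $K$, the preimage of a curve has area equal to the length of the curve, and the preimage of a domain $D$ has volume $abc\int_Dd\vp\,d\zeta$.
\item If $Y$ is a vector field on $\Qt$, then the horizontal lift $\hat Y$ of $|Lp|Y$ satisfies $|\hat Y|=|Y|$ and $\dv\hat Y=|Lp|\dv Y$.
\end{enumerate}
\end{lema}

\begin{proof}
Define $p(x)=L^{-1}\mathrm{Ad}_{x^{-1}}(Lp_0)$ for $x\in X$. In the left invariant frame,
\[
K=Lp,\qquad dp(u)=L^{-1}[Lp,u]=Lp\times u .
\]
Hence $p$ is a submersion into $\Q$. As $p_0$ is arbitrary, all orbits of $L^{-1}\mathrm{Ad}\,L$ in the connected surface $\Q$ are open, so $p$ is onto. The stabilizer of $Lp_0$ is closed and has identity component $\Gamma$. This is a line, because $X$ is contractible. Thus $\Gamma\backslash X$ is a simply connected cover of $\Q$.

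The differential $dp$ multiplies the lengths of vectors orthogonal to $K$ by $|K|=|Lp|$. So the volume element of $X$ is $|Lp|^{-1}dA\,dt$, where $t$ is the flow time, and the area element of the preimage of a curve is $ds\,dt$. Both assertions follow from this and \eqref{area}.
\end{proof}

For $\mu>0$, a \textit{$\mu$-curve} is an oriented regular curve that is critical, under compactly supported variations, for
\[
\mathcal{A}_\mu(\gamma)=\operatorname{Length}(\gamma)-\mu\int_\gamma\zeta\,d\vp .
\]
By \eqref{area}, this means that it turns to the right in the $(\vp,\zeta)$-plane with geodesic curvature $\mu/(abc|Lp|)$. The second variation of $\mathcal{A}_\mu$ has the form $\int(\psi'^2-W\psi^2)\,ds$, where $\psi$ is the normal velocity. A variation through $\mu$-curves gives a solution of the Jacobi equation $\psi''+W\psi=0$. We call a closed $\mu$-curve \textit{stable} if its second variation is non-negative.

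\begin{prop}\label{reduction}
The preimage in $X$ of a stable, simple closed $\mu$-curve of $\Qt$ is a complete, properly embedded, strongly stable cylinder with constant mean curvature $H=\mu/(abc)$.
\end{prop}

\begin{proof}
The preimage $M$ is a properly embedded cylinder, and its mean curvature is given by Lemma \ref{bundle}(2), applied to a unit normal field of the curve. Divide by the time-one flow of $K$, to obtain a torus. By Lemma \ref{bundle}(1), the functional $\operatorname{Area}-H\cdot\operatorname{Volume}$ of invariant tori is $\mathcal{A}_\mu$. Hence \eqref{stability} holds on the torus for $K$-invariant functions.

The first eigenfunction of the Jacobi operator of the torus is unique up to scale, so it is $K$-invariant. Thus the first eigenvalue is non-negative. The eigenfunction lifts to $u>0$ on $M$ with $\Delta u+(Ric(\nu)+|A|^2)u\le0$, which implies strong stability \cite{FCS}.
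\end{proof}

A \textit{quarter arc} is an embedded $\mu$-curve that goes from the waist to a symmetric meridian $\{\vp=j\pi\}$, is orthogonal to both, and otherwise lies in $\{\zeta>0,\ \vp<j\pi\}$. The mirror image of a $\mu$-curve, with its orientation reversed, is a $\mu$-curve. Therefore a quarter arc and its three mirror images form a smooth, simple closed $\mu$-curve.

\section{The Cheeger constant and a Finsler metric}\label{sec:cheeger}

In this section we find the value of $\mu$ that corresponds to $\Ch(X)$. The asymptotic cone of $\Q$ is generated by
\[
e(\theta)=(a\cos\theta,\ b\sin\theta,\ c).
\]

\begin{lema}\label{cone}
There are a number $\mu_0>0$ and a positive, even, $\pi$-periodic function $f$, analytic in $(\theta,a,b,c)$, such that the unit tangent $T$ of the curve $E=fe$ satisfies
\begin{equation}\label{EL}
\langle T',e\rangle=-\mu_0 .
\end{equation}
Moreover, $\mu_0\le\max\{a,b\}$. If $a=b$, then $f\equiv1$ and $\mu_0=a$.
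\end{lema}

\begin{proof}
Let $e_1=e/|e|$, $w=|e_1'|$ and $e_2=e_1'/w$. The spherical curve $e_1$ meets each great circle at most twice, and it misses those near the equator. By Crofton's formula its length is less than $2\pi$, so $l:=\int_0^{\pi/2}w<\pi/2$. For $T=\sin\alpha\,e_1+\cos\alpha\,e_2$ with $|\alpha|<\pi/2$, the equation $\langle T',e\rangle=-\mu$ reads
\[
\alpha'=w-\frac{\mu}{|e|\cos\alpha}.
\]
We solve it with $\alpha(0)=0$. The variational equation gives $\partial_\mu\alpha<0$ for $\theta>0$.

Let $I$ be the set of $\mu\ge0$ for which the solution exists on $[0,\pi/2]$ and $\alpha(\pi/2)\ge0$. It contains all small $\mu$, and it is bounded because $\mu\int_0^{\pi/2}|e|^{-1}\le l$ on $I$. For $\mu\in I$, the inequality $\alpha'\le w$ gives $|\alpha|\le l$, so $I$ is closed. Hence $\alpha(\pi/2)=0$ for $\mu_0=\max I$, and for no other value of $\mu$. By the implicit function theorem, $\mu_0$ is analytic in $(a,b,c)$.

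The functions $w$ and $|e|$ are even about $0$ and $\pi/2$, so $\alpha$ extends to an odd, $\pi$-periodic solution. Define $f$ by $f(0)=1$ and $(\log f|e|)'=w\tan\alpha$. Then $f$ is even and $\pi$-periodic, and $(fe)'$ is a positive multiple of $T$. Finally, $2\pi\mu_0=\int_0^{2\pi}\langle T,e'\rangle\le2\pi\max\{a,b\}$. When $a=b$, the solution is $\alpha\equiv0$.
\end{proof}

We will also use coordinates adapted to one family of rulings of $\Q$:
\begin{equation}\label{ruled}
p=\zeta e(\theta)-e'(\theta)=rE(\theta)-e'(\theta),\qquad \theta=\vp+\frac\pi2-\arctan\zeta,\qquad r=\frac{\zeta}{f(\theta)}.
\end{equation}
Define on $\Q$
\[
\beta_0=\langle T(\theta),dp\rangle,\qquad F_0(v)=|v|-\beta_0(v).
\]
By \eqref{EL},
\[
\beta_0=d\big(\zeta\langle T,e\rangle\big)+\mu_0\zeta\,d\theta-\langle T,e''\rangle\,d\theta .
\]
The function $\langle T,e''\rangle$ is odd, so it has mean zero. Therefore $\beta_0-\mu_0\zeta\,d\vp$ is exact on $\Q$.

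\begin{lema}\label{finsler}
There is $C>0$ such that every vector $v=\dot\theta\,\partial_\theta+\dot r\,\partial_r$ satisfies
\[
F_0(v)\ge\frac{|\dot\theta|+|\dot r|}{C(1+|r|)} .
\]
For $r$ large, the circle $\{r=\mathrm{const}\}$, traversed with $\theta$ increasing, has $F_0$-length at most $C/r$.
\end{lema}

\begin{proof}
We have $v=\dot rE+\dot\theta(rE'-e'')$. Its component orthogonal to $T$ in $\R^3$ is $v^\perp=(\dot rE-\dot\theta e'')^\perp$. Since $E,E',e''$ are linearly independent, $|v^\perp|$ is comparable to $|\dot\theta|+|\dot r|$. Both claims follow from
\begin{equation}\label{excess}
F_0(v)=\frac{|v^\perp|^2}{|v|+\langle T,v\rangle}. \qedhere
\end{equation}
\end{proof}

In particular, $|\beta_0|<1$ everywhere.

\begin{prop}\label{cheeger}
$\Ch(X(a,b,c))=\mu_0/(abc)$.
\end{prop}

\begin{proof}
Rotating the dual of $\beta_0$ by a right angle, we obtain a field $Y$ with $|Y|<1$ and $|Lp|\dv Y=\mu_0/(abc)$. The divergence theorem, applied to $\hat Y$, gives $\Ch(X)\ge\mu_0/(abc)$.

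For the opposite inequality, let $D=\{0\le r\le R,\ 0\le\theta\le2\pi n\}$. Consider the domain $D\times[0,t]\subset X$, in a trivialization of the bundle. Let $t\to\infty$, then $n\to\infty$, and then $R\to\infty$. By Lemma \ref{bundle}(1), the ratio of boundary area to volume tends to $\int_0^{2\pi}|E'|\big/\big(abc\int_0^{2\pi}f\big)$. By \eqref{EL}, $\int|E'|=-\int\langle T',E\rangle=\mu_0\int f$.
\end{proof}

The form $\beta_0$ does not respect the reflections $\sigma_1(\vp,\zeta)=(\vp,-\zeta)$ and $\sigma_2(\vp,\zeta)=(-\vp,\zeta)$, so we set
\[
\beta=\tfrac14\big(\beta_0-\sigma_1^*\beta_0-\sigma_2^*\beta_0+\sigma_1^*\sigma_2^*\beta_0\big),\qquad F(v)=|v|-\beta(v)\ge\tfrac14F_0(v).
\]
Then
\begin{equation}\label{beta}
\beta=\mu_0\zeta\,d\vp+d\Phi,
\end{equation}
where $\Phi$ is a function on $\Q$ that vanishes on the waist and on the symmetric meridians. By Lemma \ref{finsler}, $F$ is a complete Finsler metric of Randers type on $\Q$ and on $\Qt$. Its geodesics are the $\mu_0$-curves. Since $F-F_0$ is exact on $\Q$, the two metrics have the same minimizers between fixed endpoints. We refer to \cite{BCS} for basic facts about Finsler geodesics.

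\section{Stable curves far above the critical value}\label{sec:large}

The goal of this section is the following result.

\begin{teo}\label{large}
Let $a\ne b$ and $\Lambda\ge4\max\{a,b\}+3$. For every sufficiently large $c$, there is a stable, simple closed $\mu$-curve in $\Qt$ with $\mu\in[\Lambda,8\Lambda]$.
\end{teo}

We will analyze the Jacobi equation by means of a lemma on singular linear systems.

\begin{lema}\label{volterra}
Let $M_0,M_1,M_2$ be continuous on $(0,x_1]$, where $x_1\le1$. Suppose that
\[
|M_0|\le C_0,\qquad 0\le M_1\le C_0x^{-3/2},\qquad 0\le M_2\le C_0x^{1/2}.
\]
Let $f_1,f_2$ be continuous, with $|f_1|\le Bx^{-1/2}$ and $|f_2|\le B$. Then the system
\[
z_x=M_1\eta+M_0z+f_1,\qquad \eta_x=M_2z-M_0\eta+f_2
\]
has a unique solution with $z=O(\sqrt x)$ and $\eta=O(x)$ as $x\to0$. It satisfies $|z|\le CB\sqrt x$ and $|\eta|\le CBx$, where $C=C(C_0)$. If $f_1,f_2\ge0$, then
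\[
z(x)\ge C^{-1}\int_0^xf_1,\qquad \eta(x)\ge C^{-1}\int_0^xM_2z .
\]
\end{lema}

\begin{proof}
Multiply $z$ by $\exp(-\int_0^xM_0)$ and $\eta$ by $\exp(\int_0^xM_0)$. This reduces the lemma to the case $M_0=0$, and changes the other data by bounded positive factors. The problem is then equivalent to
\[
z=\int_0^x(M_1\eta+f_1),\qquad \eta=\int_0^x(M_2z+f_2).
\]
The operator $\eta\mapsto\int_0^xM_2(t)\big(\int_0^tM_1\eta\big)dt$ preserves positivity. For $j\ge1$, it maps $x^j$ to a function bounded by $Cj^{-2}x^{j+1}$. All claims follow by iteration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Let $g(\vp)=(a^2\sin^2\vp+b^2\cos^2\vp)^{1/2}$ be the speed of the waist. It is not constant, and its maximum is $g_0=\max\{a,b\}$. Unless we say otherwise, constants depend only on $a$, $b$ and $\Lambda$.

\smallskip
\textit{Step 1: coordinates.} Let $c\xi$ be the signed arc length from the waist along the lines $\{\vp=\mathrm{const}\}$:
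\[
\xi=\int_0^\zeta\Big(1+\frac{a^2\cos^2\vp+b^2\sin^2\vp}{c^2}\cdot\frac{t^2}{1+t^2}\Big)^{1/2}dt .
\]
In the coordinates $(\vp,\xi)$, the metric is $(c\,d\xi+k\,d\vp)^2+R^2d\vp^2$, where $k=\langle p_\vp,p_\xi\rangle/c$ and $R^2=|p_\vp|^2-k^2$. By \eqref{coordinates}, on $\{|\xi|\le1\}$ we have
\begin{equation}\label{expansion}
\zeta=\xi+O(c^{-2}),\qquad k=O(c^{-1}),\qquad R=g(\vp)\sqrt{1+\xi^2}+O(c^{-2})
\end{equation}
in the $C^3$ norm. By symmetry, $\zeta$ and $k$ are odd in $\xi$, $R$ is even in $\xi$, and $k$ vanishes on the symmetric meridians. On the waist, $R=g$ and $\zeta_\xi=1$.

\smallskip
\textit{Step 2: a quarter arc.} For $\mu\in[\Lambda,8\Lambda]$, consider the $\mu$-curve that leaves the point $(\vp_0,0)$ upwards, orthogonally to the waist. It turns towards increasing $\vp$. We parametrize it by $x=(\vp-\vp_0)/c$. Let $\vt$ be its angle with $\partial_\xi$, and let $h=\cos\vt$. The Lagrangian is $\sqrt{(\xi_x+k)^2+R^2}-\mu\zeta$, so
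\begin{equation}\label{ode}
\xi_x=R\cot\vt-k,\qquad h_x=k_\xi h+R_\xi\sin\vt-\mu\zeta_\xi,\qquad \xi(0)=0,\quad h(0)=1 .
\end{equation}

Let $c$ be large. As long as $|\xi|\le1$ and $h\ge0$, we have $|h_x+\mu|\le g_0+1\le\mu/2$, and therefore
\[
|\xi|\le\frac2\mu\int_0^1\Big(\frac{2g_0h}{\sqrt{1-h^2}}+1\Big)dh=\frac{4g_0+2}{\mu}<1 .
\]
Thus $h$ decreases to zero at a time $x_1\in[1/(2\mu),2/\mu]$, which depends continuously on $\mu$. On $(0,x_1]$,
\begin{equation}\label{sizes}
C^{-1}\sqrt x\le\sin\vt\le C\sqrt x,\qquad 0<\xi\le C\sqrt x .
\end{equation}
The positivity of $\xi$ follows from \eqref{ode}, since $k=O(|\xi|)$.

Choose $\vp_0$ with $g(\vp_0)=g_0$. When $\mu$ goes from $\Lambda$ to $8\Lambda$, the final coordinate $\vp_0+cx_1$ changes by at least $c/(4\Lambda)$. For $c$ large, we can therefore fix $\mu$ so that $\vp_0+cx_1\in\pi\mathbb{Z}$. The curve is then a quarter arc.

\smallskip
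\textit{Step 3: a Jacobi field.} Keep $\mu$ fixed and move the starting point to the left. That is, let $(u,y)=-c\,\partial_{\vp_0}(\xi,h)$, where the derivative is taken at fixed $\vp$. Linearizing \eqref{ode}, we obtain
\begin{equation}\label{linear}
u_x=M_1y+M_0u,\qquad y_x=M_2u-M_0y,
\end{equation}
where
\[
M_0=R_\xi\cot\vt-k_\xi,\qquad M_1=\frac{R}{\sin^3\vt},\qquad M_2=R_{\xi\xi}\sin\vt+k_{\xi\xi}h-\mu\zeta_{\xi\xi}.
\]
By \eqref{expansion} and parity, $R_\xi=O(\xi)$ and $k_{\xi\xi},\zeta_{\xi\xi}=O(\xi/c)$, while $R_{\xi\xi}\ge C^{-1}$. By \eqref{sizes}, the coefficients satisfy the hypotheses of Lemma \ref{volterra} uniformly for large $c$, and
\begin{equation}\label{M2}
M_2\ge C^{-1}\sqrt x .
\end{equation}
Let $\mu_1=-h_x(0)\ge\mu/2$. The same estimates, together with $k_{\xi\vp}=O(1/c)$ and $\vp-\vp_0=cx$, give
\begin{equation}\label{errors}
h_x=-\mu_1+O(x),\qquad R=g(\vp_0+cx)+O(x).
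\end{equation}

We remove the singular part of the solution by setting
\[
z=u-g_0\cot\vt,\qquad \eta=y+\mu_1 .
\]
We claim that $z=O(\sqrt x)$ and $\eta=O(x)$ as $x\to0$, with constants that may depend on $c$. By the symmetry in the waist, $\xi$ is an odd function of the arc length, while $x$ and $h$ are even, and $x$ has a non-degenerate minimum at the starting point. Hence $\xi=\sqrt x\,G_1(x,\vp_0)$ and $h=1+xG_2(x,\vp_0)$, with $G_1,G_2$ smooth. It follows that $u=\xi_x+O(\sqrt x)$ and $y=h_x+O(x)$. The claim now follows from \eqref{ode}, \eqref{errors} and $g(\vp_0)=g_0$.

Since $(\cot\vt)_x=h_x/\sin^3\vt$, equations \eqref{linear} and \eqref{errors} become
\[
z_x=M_1\eta+M_0z+f_++O(x^{-1/2}),\qquad \eta_x=M_2z-M_0\eta+O(1).
\]
Here the error terms are bounded uniformly in $c$, and
\[
f_+=\mu_1\,\frac{g_0-g(\vp_0+cx)}{\sin^3\vt}\ge0 .
\]
Let $(z_+,\eta_+)$ be the non-negative solution given by Lemma \ref{volterra} for the source $(f_+,0)$. Applying the lemma to the difference, we get
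\[
|z-z_+|\le C\sqrt x,\qquad |\eta-\eta_+|\le Cx .
\]
Because $g$ is not constant, for $x\ge\pi/c$ we have
\[
z_+(x)\ge C^{-1}\sqrt c\int_0^\pi\frac{g_0-g(\vp_0+t)}{t^{3/2}}\,dt\ge C^{-1}\sqrt c .
\]
By \eqref{M2}, also $\eta_+(x_1)\ge C^{-1}\sqrt c$. Therefore $y(x_1)>0$ for $c$ large.

Moreover, $u\ge g_0\cot\vt-C\sqrt x+z_+$. The first term dominates the second on an interval $(0,x_0]$ that does not depend on $c$. For $c$ large, the third term dominates the second on $[x_0,x_1]$. Thus $u>0$ on $(0,x_1]$.

\smallskip
\textit{Step 4: stability.} The outward normal velocity of the variation is $\psi=cu\sin\vt$. It is a positive solution of the Jacobi equation on the quarter arc. At the waist, $\psi=cg_0$, and $\psi'=0$ by symmetry. At the other endpoint, $\vt=\pi/2$ and $M_0=0$, so $\psi_x=cM_1y>0$.

Extend $\psi$ by reflection to the closed curve, and let $\delta>0$ be the value of $\psi'/\psi$ at the end of the quarter arc. If $p_1,p_2$ are the two points of the closed curve on the symmetric meridian, then every smooth function $\chi$ satisfies
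\[
\int(\chi'^2-W\chi^2)\,ds=\int\psi^2\big((\chi/\psi)'\big)^2ds+2\delta\big(\chi(p_1)^2+\chi(p_2)^2\big)\ge0 . \qedhere
\]
\end{proof}

\section{Minimizing curves near the critical value}\label{sec:minimizing}

Let $\gamma_\vp:[0,\infty)\to\Q$ be the $\mu_0$-curve that leaves $(\vp,0)$ upwards, orthogonally to the waist, parametrized by $F$-length. We call these curves the \textit{normal geodesics}. Let $d(p)$ be the $F$-distance from the waist to $p$; it is the same in $\Q$ and in $\Qt$. Since $\beta$ vanishes on vectors tangent to the waist, a shortest curve from the waist to a point of $\{\zeta>0\}$ is a segment of a normal geodesic. We define
\[
\Z:=\{(a,b,c): d(\gamma_\vp(t))=t\text{ for all $\vp$ and all $t\ge0$}\}.
\]
This set is closed. Indeed, $F$ and $\gamma_\vp$ depend continuously on the parameters, so a strictly shorter competitor persists under small perturbations. The set $\Z$ is also invariant under dilations of $(a,b,c)$.

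\begin{teo}\label{dichotomy}
If $(a,b,c)\notin\Z$, then there is a stable, simple closed $\mu$-curve in $\Qt$ for every $\mu$ sufficiently close to $\mu_0$.
\end{teo}

Let $\Qt^+=\{\zeta\ge0\}$ and $\Sigma_n=\{\vp=2\pi n\}$. For $p\in\Qt^+$ to the left of $\Sigma_n$, let $m_n(p)$ be the least $F$-length of a Lipschitz curve in $\Qt^+$ from $p$ to $\Sigma_n$. It is attained, by completeness. On the waist, we write $m_n(\vp)$ for $m_n(\vp,0)$.

\begin{lema}\label{well}
If $(a,b,c)\notin\Z$, then there are $n$ and $\vp_0<\vp_1<2\pi n$ with $m_n(\vp_0)<m_n(\vp_1)$.
\end{lema}

\begin{proof}
The functions $m_n-m_n(0)$ are locally uniformly Lipschitz. So a subsequence converges locally uniformly to a function $m$ on $\Qt^+$.

We first show that $m$ is $2\pi$-periodic on the waist. Fix $\vp$. Climbing to a large height $r$ and then following the circle of Lemma \ref{finsler}, we see that $m_n(\vp)=o(n)$. By the lower bound in that lemma, the maximum $r_n$ of $r$ on a minimizer tends to infinity. At a highest point of the minimizer, insert one turn of the circle $\{r=r_n\}$, and translate the rest of the curve by $2\pi$. This gives $m_{n+1}(\vp)\le m_n(\vp)+C/r_n$. Also $m_n(\vp)\le m_{n+1}(\vp)$, since curves that reach $\Sigma_{n+1}$ cross $\Sigma_n$. As $m_{n+1}(\vp)=m_n(\vp-2\pi)$, the periodicity follows.

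Suppose that $m$ is constant on the waist, hence zero there. Fix $\vp$ and parametrize the minimizers from $(\vp,0)$ by $F$-length. A subsequence converges to a curve $\gamma:[0,\infty)\to\Qt^+$ such that $m(\gamma(t))=-t$ and $\gamma|_{[0,t]}$ has $F$-length at most $t$. Along any curve in $\Qt^+$, the function $m$ decreases by at most the $F$-length. Apply this to a curve from the waist to $\gamma(t)$, after its last intersection with the waist. We get $d(\gamma(t))\ge t$. Hence $\gamma=\gamma_\vp$ and $d(\gamma_\vp(t))=t$. Since $\vp$ is arbitrary, $(a,b,c)\in\Z$, a contradiction.

So $m$ is periodic and non-constant on the waist. Choose $\vp_0<\vp_1$ with $m(\vp_0)<m(\vp_1)$, and take $n$ large in the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Take $n,\vp_0,\vp_1$ from Lemma \ref{well}. By Lemma \ref{finsler}, the curves from the waist to $\Sigma_n$ with $F$-length at most $m_n(\vp_1)$ lie in a compact set. Choose a rectangle $B=[-\Lambda,2\pi n]\times[0,\Lambda]$ in the $(\vp,\zeta)$-plane such that $\vp>-\Lambda$ and $\zeta<\Lambda$ on this set. Let $J=[-\Lambda,\vp_1]\times\{0\}$ and
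\[
F_\mu(v)=|v|-\frac{\mu}{\mu_0}\beta(v).
\]
As $\mu\to\mu_0$, we have $F_\mu/F\to1$ uniformly over $B$. By \eqref{beta}, the $F_\mu$-length of a curve from the waist to $\Sigma_n$ equals $\mathcal{A}_\mu$.

For $\mu$ close to $\mu_0$, let $\gamma$ minimize the $F_\mu$-length among Lipschitz curves in $B$ from $J$ to $\Sigma_n$. Parametrize it by $F_\mu$-length. Comparison with the minimizer for $m_n(\vp_0)$ shows that the $F$-length of $\gamma$ is less than $m_n(\vp_1)$. Hence $\gamma$ starts in the interior of $J$, and it avoids the left and top sides of $B$. By minimality, it is injective, it meets $J$ only at its starting point, and it meets $\Sigma_n$ only at its final point.

We claim that $\gamma$ does not return to the waist. Otherwise, there is a first return time $t_0>0$. On $(0,t_0)$ the curve lies in the interior of $B$, so it is a $\mu$-curve, and it extends smoothly to $t_0$. Let $v_0$ be its velocity of arrival. The waist is a Riemannian geodesic, and $\mu$-curves turn to the right. So a $\mu$-curve tangent to the waist in the direction $\partial_\vp$ lies locally below it. Therefore $v_0$ either points strictly downwards or is a negative multiple of $\partial_\vp$.

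If $\gamma(t_0)\in\Sigma_n$, then $v_0$ points strictly downwards. Moving the final point upwards along $\Sigma_n$ decreases the $F_\mu$-length to first order, which is impossible.

If $\gamma(t_0)\notin\Sigma_n$, let $v_1$ be a subsequential limit of $(\gamma(t_0+\ve)-\gamma(t_0))/\ve$ as $\ve\downarrow0$. Then $F_\mu(v_1)\le1$. We check that $v_1\ne v_0$. This is clear if $v_0$ points downwards. In the other case, $\gamma|_{[0,t_0]}$ and a segment of the waist bound a closed disk. The rest of $\gamma$ cannot enter this disk, since it is injective and has to reach $\Sigma_n$. Near $\gamma(t_0)$, it is therefore confined to the cusp between the arriving arc and the waist. So $v_1$ is a non-negative multiple of $\partial_\vp$, and again $v_1\ne v_0$.

By strict convexity, $F_\mu(v_0+v_1)<2$. For a suitable small $\ve$, the coordinate segment from $\gamma(t_0-\ve)$ to $\gamma(t_0+\ve)$ is then a shortcut inside $B$. This contradiction proves the claim.

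It follows that $\gamma$ is a $\mu$-curve. The first variation at the endpoints shows that it is orthogonal to the waist and to $\Sigma_n$. So it is a quarter arc. The corresponding closed curve minimizes $\mathcal{A}_\mu$ among nearby curves with the same two symmetries. The first eigenfunction of its second variation has these symmetries, so the closed curve is stable.
\end{proof}

\section{The exceptional set}\label{sec:exceptional}

In this section we show that $\Z$ is locally defined by analytic equations, and we differentiate these equations at the standard metrics. We write $\lambda=(a,b,c)$, and we denote by $V^\flat$ the one-form dual to a vector field $V$.

We will use two elementary facts about a unit field $V$. First, $dV^\flat(V,\cdot)=\langle\nabla_VV,\cdot\rangle$. Hence the integral curves of $V$ are $\mu_0$-curves if and only if $dV^\flat=d\beta_0=\mu_0\,d\zeta\wedge d\vp$. Second,
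\begin{equation}\label{calibration}
(V^\flat-\beta_0)(v)\le F_0(v),\qquad (V^\flat-\beta)(v)\le F(v),
\end{equation}
with equality exactly when $v$ is a non-negative multiple of $V$.

\subsection{Minimizing geodesics near infinity}

In the next lemma, derivatives are taken in the coordinates $(\theta,r,\lambda)$.

\begin{lema}\label{infinity}
Every parameter has a neighborhood $U$ with the following property. For $\lambda\in U$, there are a function $\rho$ on $\Q$, with $\rho-r$ a function of $\theta$, and a unit vector field $V$ on a region $\{\rho>R\}$, with $R$ independent of $\lambda$. Both are analytic in $(\theta,r,\lambda)$, and:
\begin{enumerate}
\item The integral curves of $V$ are $\mu_0$-curves, $V\rho>0$, and $\rho\to\infty$ along each of them.
\item $V^\flat-\beta_0=dS$ for a function $S$. As $r\to\infty$, both $S_\theta$ and $\partial_\lambda S_\theta$ are $O(1/r)$, and $rS_r$ tends to a constant, uniformly in $\theta$.
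\end{enumerate}
\end{lema}

\begin{proof}
Consider graphs $r=r(\theta)$, and put $x=1/r$ and $Y=r'E-e''$. By \eqref{excess}, their $F_0$-length is $\int x\,\ell(\theta,r',x)\,d\theta$, where
\[
\ell(\theta,r',x)=\frac{|Y^\perp|^2}{|E'+xY|+\langle T,E'+xY\rangle}.
\]
This function is analytic near $x=0$. At $x=0$, it is a positive quadratic polynomial in $r'$ with positive leading coefficient. Its Legendre transform $\mathcal{H}(\theta,P)$ is therefore a strictly convex quadratic polynomial in $P$, with $\mathcal{H}(\theta,0)<0$. In terms of $P=\partial\ell/\partial r'$, the Euler--Lagrange equation is $P'=x(Pr'-\ell-x\ell_x)$. For bounded $P$ and small $x$, this gives
\[
r'=\mathcal{H}_P(\theta,P)+O(x),\qquad P'=x\,\mathcal{H}(\theta,P)+O(x^2).
\]

Let $\bar{\mathcal{H}}(P)$ be the mean of $\mathcal{H}$ in $\theta$. It has a unique positive root $P_*$, and $v:=\bar{\mathcal{H}}'(P_*)>0$. Let $\chi(\theta,P)=\int_0^\theta(\mathcal{H}-\bar{\mathcal{H}})$, which is periodic, and introduce the variables
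\[
\rho=r-\chi_P(\theta,P_*),\qquad q=P-P_*-x\chi(\theta,P).
\]
The equations become
\begin{equation}\label{averaged}
\rho'=v+O\Big(|q|+\frac1{|\rho|}\Big),\qquad q'=\frac{vq}{\rho}+O\Big(\frac{|q|^2}{|\rho|}+\frac1{|\rho|^2}\Big).
\end{equation}
The right-hand sides are periodic in $\theta$. They are holomorphic, with the same bounds, for $q$ and $1/\rho$ small and complex, $\theta$ in a strip around the real axis, and $\lambda$ in a small complex neighborhood of the given parameter.

Let $\rho_1$ be large and real, let $|\rho_0-\rho_1|<1$, and let $\theta_0$ be in the strip. For $s\ge0$, we look for a solution with
\[
\theta=\theta_0+s,\qquad \rho=\omega+\sigma,\qquad \omega(s)=\rho_0+vs .
\]
Write \eqref{averaged} as $\sigma'=N_1$ and $q'-vq/\omega=N_2$. Consider the map
\[
(\sigma,q)\longmapsto\Big(\int_0^sN_1,\ \ -\omega(s)\int_s^\infty\frac{N_2}{\omega}\Big)
\]
on continuous functions, with the norm $\sup\max\{w^{-3/4}|\sigma|,\,w^{1/2}|q|\}$, where $w=\rho_1+s$. On the unit ball, $|\rho|$ and $|\omega|$ are comparable to $w$, so $N_1=O(w^{-1/2})$ and $N_2=O(w^{-7/4})$. The two components of the image are then $O(w^{1/2})$ and $O(w^{-3/4})$. Thus the map is holomorphic, and it sends the unit ball into the ball of radius $C\rho_1^{-1/4}$.

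By Cauchy's estimate, for $\rho_1$ large the map is a contraction of the closed ball of radius $1/2$. So it has a unique fixed point in the unit ball, which depends holomorphically on $(\theta_0,\rho_0,\lambda)$. Any solution of \eqref{averaged} in the unit ball with $\sigma(0)=0$ is a fixed point, because $q/\omega\to0$.

For real data, the solution is real and satisfies $|q|\le Cw^{-3/4}$ and $|\rho'-v|\le Cw^{-1/2}$. If we restart it at a later time, the new weight is comparable to the old one, so it lies in the unit ball for its new initial data. By uniqueness, the graph of the initial values $q(0)$, as a function of $(\theta_0,\rho_0)$, is forward invariant and periodic in $\theta_0$. It defines an analytic field of directions $V$ that satisfies (1).

The closed form $V^\flat-\beta_0$ is the fiber derivative of $F_0$ at $V$. Hence
\[
V^\flat-\beta_0=xP\,dr+x(\ell-r'P)\,d\theta .
\]
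Its period over the circle of height $r$ is $O(1/r)$, so it is zero, and the form is exact. We have $rS_r=P\to P_*$ and $S_\theta=O(1/r)$. The last bound holds for complex $\lambda$, so Cauchy's estimate gives the bound for $\partial_\lambda S_\theta$.
\end{proof}

\begin{lema}\label{rays}
If $\lambda\in U\cap\Z$, then $V$ extends to a smooth unit field on $\Q^+=\{\zeta\ge0\}\subset\Q$ whose integral curves are the normal geodesics.
\end{lema}

\begin{proof}
The normal geodesics minimize the distance from the waist for all time. So they are disjoint and have no focal points, and by completeness they cover $\Q^+$. Thus they form a smooth foliation of $\Q^+$. As $d$ is bounded on compact sets, $r(\gamma_\vp(t))\to\infty$ uniformly in $\vp$. Choose $t_1$ such that $\rho(\gamma_\vp(t))>R$ for all $\vp$ and all $t\ge t_1$.

Let $\gamma=\gamma_\vp$ and let $t$ be large. We join $\gamma(t_1)$ to $\gamma(t)$ in $\Q$ by following $V$ up to the height $r(\gamma(t))$, and then following the circle at that height. By Lemmas \ref{finsler} and \ref{infinity}, this path has $F_0$-length at most $S(\gamma(t))-S(\gamma(t_1))+C/r(\gamma(t))$. Since $\gamma$ minimizes between its points in $\Q$,
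\[
\int_{t_1}^t\big(F_0(\dot\gamma)-dS(\dot\gamma)\big)\le\frac{C}{r(\gamma(t))}\longrightarrow0 .
\]
By \eqref{calibration}, $\gamma$ is tangent to $V$ for $t\ge t_1$. Every integral curve of $V$ reaches the region $\{d\ge t_1\}$. By uniqueness for the geodesic equation, it is part of a normal geodesic.
\end{proof}

From now on, we identify the hyperboloids of different parameters by means of $(\vp,\zeta)$.

\begin{prop}\label{analytic}
Every $\lambda_0\in\Z$ has a connected neighborhood $U$ such that, for $\lambda\in U$, the field $V$ extends to a unit field on $\Q^+$ with $dV^\flat=d\beta$, analytic in $(\vp,\zeta,\lambda)$. The analytic function
\[
\Delta(\vp,\lambda):=V^\flat(\partial_\vp)\big|_{\zeta=0}
\]
satisfies $\Z\cap U=\{\lambda\in U:\Delta(\cdot,\lambda)\equiv0\}$.
\end{prop}

\begin{proof}
Follow backwards the $\mu_0$-curves that are tangent to $V$ along the circle $\{\rho=R+1\}$. For $\lambda=\lambda_0$, by Lemma \ref{rays}, they sweep out diffeomorphically the compact annulus between this circle and the waist, and they are transverse to both boundary curves. These properties persist for $\lambda$ near $\lambda_0$, and they define the extension. It is analytic, by the analytic dependence of solutions of differential equations and the inverse function theorem.

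If $\lambda\in\Z$, then $\Delta(\cdot,\lambda)\equiv0$ by Lemma \ref{rays}. Conversely, suppose that $\Delta(\cdot,\lambda)\equiv0$. Then the integral curves of $V$ are the normal geodesics. The closed form $V^\flat-\beta$ restricts to zero on the waist, so it is the differential of a function on $\Q^+$ that vanishes there. By \eqref{calibration}, the normal geodesics minimize the distance from the waist.
\end{proof}

\subsection{Perturbing a standard metric}

By scale invariance, it suffices to consider the parameters $\lambda=(1+\ve,1-\ve,c)$.

\begin{prop}\label{melnikov}
For every $c>0$, we have $(1,1,c)\in\Z$, and $\partial_\ve\Delta$ does not vanish identically in $\vp$ at this parameter.
\end{prop}

\begin{proof}
Let $\ve=0$, so that $\mu_0=1$. Put $s=\sqrt{c^2+(1+c^2)\zeta^2}$. The metric of $\Q$ is
\[
(1+\zeta^2)\,d\vp^2+\frac{s^2}{1+\zeta^2}\,d\zeta^2 .
\]
Consider
\[
V=\frac{\zeta}{1+\zeta^2}\,\partial_\vp+\frac1s\,\partial_\zeta,\qquad V^\flat=\zeta\,d\vp+\frac{s}{1+\zeta^2}\,d\zeta .
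\]
This is a unit field, it is orthogonal to the waist, and $dV^\flat=d\beta$. The last argument in the proof of Proposition \ref{analytic} shows that $(1,1,c)\in\Z$. By Lemma \ref{rays}, $V$ is the field of that proposition.

\smallskip
\textit{The linearized equation.} Let $w=\sqrt{1+\zeta^2}\,e^{i\vp}$. By \eqref{coordinates}, the derivative of the metric at $\ve=0$ is $2\operatorname{Re}(dw^2)$. Let $\eta=\partial_\ve V^\flat$ at $\ve=0$. Differentiating $|V^\flat|=1$ and $dV^\flat=\mu_0\,d\zeta\wedge d\vp$, we find that
\[
\eta(V)=\operatorname{Re}\big((Vw)^2\big),
\]
and that $d\eta$ is invariant under rotations. So the Fourier component of $2\eta$ with frequency $e^{2i\vp}$ is closed. We write it as $d(e^{2i\vp}u)$, where $u$ is a complex function of $\zeta\ge0$. Then
\begin{equation}\label{transport}
V(e^{2i\vp}u)=(Vw)^2 .
\end{equation}
Since $\partial_\ve\Delta=\eta(\partial_\vp)$ on the waist, it is enough to prove that $u(0)\ne0$.

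\smallskip
\textit{The condition at infinity.} We say that a function is \textit{almost affine} if it differs from an affine function by $o(1)$ at $+\infty$. We claim that $u$ is almost affine. By \eqref{ruled} and Lemma \ref{infinity}, for $\zeta$ large,
\[
V^\flat(\partial_\vp)=\langle T,\zeta e'-e''\rangle+S_\theta-\frac{f'}{f}\,rS_r,\qquad r=\zeta/f .
\]
At $\ve=0$ we have $f\equiv1$ and $T=e'$, and the formula for $V^\flat$ shows that $S_\theta\equiv0$. So the dependence of $r$ on $\ve$ does not contribute to the derivative at $\ve=0$. Lemma \ref{infinity}(2) then gives
\[
\eta(\partial_\vp)=\zeta k_1(\theta)+k_2(\theta)+o(1),
\]
with $k_1,k_2$ smooth and periodic. Since $\theta=\vp+1/\zeta+O(\zeta^{-3})$, the claim follows by taking the Fourier coefficient.

\smallskip
\textit{Integration.} We parametrize an integral curve of $V$ by $s\in[c,\infty)$. From $1+s^2=(1+c^2)(1+\zeta^2)$, we get
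\[
Vs=\frac{(1+c^2)\zeta}{s^2},\qquad \frac{d\vp}{ds}=\frac{s^2}{1+s^2}.
\]
We choose the curve with $\vp=s-\arctan s$. Along it,
\[
e^{2i\vp}=\frac{1-is}{1+is}\,e^{2is},\qquad w=\frac{(1-is)e^{is}}{\sqrt{1+c^2}},\qquad \frac{dw}{ds}=\frac{se^{is}}{\sqrt{1+c^2}} .
\]
So \eqref{transport} becomes
\[
\frac{d}{ds}\big(e^{2i\vp}u\big)=\zeta(s)\,e^{2is},\qquad \zeta(s)=\sqrt{\frac{s^2-c^2}{1+c^2}} .
\]
Extend $\zeta(s)$ to the quadrant $\{\operatorname{Re}s\ge c,\ \operatorname{Im}s\ge0\}$ using the principal square root. Then
\[
G(s)=-ie^{2is}\int_0^\infty\zeta(s+iy)\,e^{-2y}\,dy
\]
is a primitive of $\zeta(s)e^{2is}$, so $e^{2i\vp}u-G$ is a constant $G_0$.

We have $\zeta(s+iy)=(s+iy)/\sqrt{1+c^2}+O(1/s)$, uniformly for $y\ge0$. Hence $e^{-2is}G$ and $e^{-2is}e^{2i\vp}u$ are almost affine functions of $s$. So is their difference $G_0e^{-2is}$, and this forces $G_0=0$. Therefore
\[
|u(0)|=\Big|\int_0^\infty\zeta(c+iy)\,e^{-2y}\,dy\Big| .
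\]
For $y>0$, the number $(c+iy)^2-c^2=2icy-y^2$ lies in the upper half-plane. So the integrand has positive imaginary part, and $u(0)\ne0$.
\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmC}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply Theorem \ref{large} with $\Lambda=(N+4)\max\{a,b\}+3$. By Proposition \ref{reduction}, for $c$ large we obtain a complete, properly embedded, strongly stable CMC cylinder with $H\ge\Lambda/(abc)$. By Lemma \ref{cone} and Proposition \ref{cheeger}, $0<\Ch(X)\le\max\{a,b\}/(abc)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Take $N>1/\ve$ in Theorem \ref{thmA}, and rescale $X$ so that the cylinder $M$ has $H=1$. Then $\Ch(X)<\ve$. The hypersurface $M\times\R^{n-2}\subset X\times\R^{n-2}$ is strongly stable, by Fubini's theorem. Products of domains of $X$ with large Euclidean balls show that $\Ch(X\times\R^{n-2})\le\Ch(X)$.
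\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\Z$ be the closed set defined in Section \ref{sec:minimizing}. Item (1) follows from Theorem \ref{dichotomy} and Propositions \ref{reduction} and \ref{cheeger}.

By Proposition \ref{melnikov} and scale invariance, $\Z$ contains $\{a=b\}$. Given $c_0>0$, choose $\vp_*$ with $\partial_\ve\Delta\ne0$ at $\vp=\vp_*$ and $(\ve,c)=(0,c_0)$. Near $(0,c_0)$, the function $\Delta(\vp_*,\cdot)$ vanishes exactly when $\ve=0$. By Proposition \ref{analytic}, this proves item (2).

It remains to show that $\Z$ has measure zero. Suppose that $\lambda_0$ is a limit of interior points of $\Z$. Then $\lambda_0\in\Z$, and the analytic function $\Delta$ of Proposition \ref{analytic} vanishes for an open set of parameters in $U$. So it vanishes identically, and $U\subset\Z$. Thus the interior of $\Z$ is both open and closed in $(0,\infty)^3$. By item (2), it is empty. Consequently, near each of its points, $\Z$ is contained in the zero set of an analytic function that is not identically zero.
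\end{proof}

Corollary \ref{corD} follows from Theorem \ref{thmC}, because the eigenvalues of $L$ depend continuously on the left invariant metric.

\begin{obs}
The exclusion of $a=b$ is necessary for our construction. In that case $\partial_\vp$ is a Killing field that preserves the equation of $\mu$-curves. Its normal component is a Jacobi field that changes sign on every simple closed $\mu$-curve of $\Qt$, so no such curve is stable. We expect that $\Z=\{a=b\}$, but we have proved this only near $\{a=b\}$.
\end{obs}

\end{document}
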